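\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\OSpec}{\mathrm{OSpec}}
\newcommand{\gt}{\mathrm{gt}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
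\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Orlov spectra of toric manifolds and of products]
{Orlov spectra of toric manifolds and of products via the dual torus fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the generation times which occur in the derived category of a smooth compact toric manifold. Orlov asked whether these numbers form an interval, and Ballard-Favero-Katzarkov proposed to use the missing numbers, the gaps, as an obstruction to rationality. We label morphisms of line bundles by Fourier modes, as in Morse homotopy on the moment polytope, and delay each of them by a prescribed number of cones. This shows that the Orlov spectrum is $\{n,n+1,n+2,\dots\}$ in every dimension $n\ge 2$. We then prove that an arbitrary smooth projective variety has no gaps once it is multiplied by suitable projective spaces. Consequently, the conjecture that gaps are inherited from admissible subcategories, on which the proposed obstruction rests, can hold only if no smooth projective variety has a gap.
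\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study how many cones are needed to build the derived category $D^b(coh(X))$ from one object $G$. This number is the generation time of $G$ \cite{BV,Ro}, and the set $\OSpec(X)$ of its finite values is the Orlov spectrum of $X$. Orlov asked in \cite{Or} whether $\OSpec(X)$ is an interval of integers, and computed $\OSpec(\C P^1)=\{1,2\}$. For an elliptic curve the answer is $\{1,2,3,4\}$, by Ballard-Favero-Katzarkov \cite{BFK} and independently by Orlov. In higher dimensions, Ballard-Favero \cite{BF} compute generation times of tilting objects. For toric manifolds, Favero-Huang \cite{FH} and Hanlon-Hicks-Lazarev \cite{HHL} show that the minimum of the spectrum is $\dim X$. To our knowledge, however, no smooth projective variety of dimension at least two has had its spectrum determined, or shown to be an interval. We prove that
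\[
 \OSpec(X)=\{n,n+1,n+2,\dots\}
\]
for every smooth compact toric manifold $X$ of dimension $n\ge 2$.

Our labeling of morphisms resembles that in the work of Futaki-Kajiura \cite{FK} on Morse homotopy for $\C P^n$ and $\C P^m\times\C P^n$. They split morphisms of line bundles into Fourier modes along the torus fibers and analyse each mode by a function on the moment polytope. The surviving modes are the intersections of Lagrangian sections in the dual torus fibration, and their labels in $\Z^n$ add under composition. We give a mode by mode description for the line bundles attached to the cells of a dual torus fiber, which were introduced by Bondal \cite{Bo} and which resolve the diagonal \cite{HHL}. The label of a morphism tells us in which directions it varies. By modifying the line bundles at finitely many points, we arrange that a morphism costs $k+1$ cones if it varies in one of the first $r$ directions, and $k$ cones otherwise. The generation time is then exactly $kn+r$. Our description parallels the degree zero part of the one in \cite{FK}, and we verify it directly.

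The interest in gaps comes from birational geometry. Categories of singularities do have gaps \cite{BFK}. It is conjectured in \cite[section 1]{BFK} that if an admissible subcategory of $D^b(coh(X))$ has a gap of length at least $s$, then so does $D^b(coh(X))$. From this and two other conjectures, it is deduced there that a gap longer than $\dim X-2$ obstructs rationality. See also \cite{IKP}. Using the toric result, we show that
\[
 Y\times\C P^2\times(\C P^1)^{\dim Y}
\]
has no gaps for {\em every} smooth projective variety $Y$. Thus either the conjecture is false, or there is no smooth projective variety to which the obstruction applies. We do not decide whether $Y$ itself can have a gap.

The sections are arranged as follows. In section \ref{sec:toric}, we introduce the line bundles attached to cells and compute the morphisms between them. In section \ref{sec:setup}, we collect general facts on generation time. In section \ref{sec:main}, we construct a generator for each $t\ge n$ and prove that its generation time is $t$. Products with arbitrary varieties are discussed in the last subsection. All varieties are connected and defined over $\C$.

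\section{Toric manifolds and cells of the dual torus}
\label{sec:toric}

\subsection{A symmetric model}

Let $X$ be a smooth compact toric manifold of dimension $n\ge 2$. We denote by $\check M=(\C^\times)^n$ the complement of the toric divisors, and by $w_1,\dots,w_n$ its coordinates. For toric geometry see \cite{CLS}.

We choose a toric birational morphism $\pi:X'\to X$ such that $X'$ is smooth and projective and its fan is invariant under $v\mapsto -v$. Such an $X'$ exists for the following reason. The hyperplanes spanned by the $(n-1)$-dimensional cones of $X$ cut out a symmetric refinement of the fan, which is projective since it is the normal fan of a zonotope. To this fan we apply the usual desingularization by star subdivisions \cite[section 11.1]{CLS}, subdividing at $-v$ whenever we subdivide at $v$. No cone contains both vectors, so the two operations commute and the symmetry is kept.

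Let $\cR=-\cR\subset\Z^n$ be the set of primitive ray generators of $X'$, and let $D_v$ be the divisor of $v\in\cR$. We choose the coordinates so that $\cR$ contains the standard basis.

\subsection{Line bundles attached to cells}
\label{ssec:cells}

We regard $\R^n/\Z^n$, where $\Z^n$ is now the character lattice of $\check M$, as a fiber of the dual torus fibration. The hyperplanes $\la\theta,v\ra\in\Z$, $v\in\cR$, divide $\R^n$ into relatively open bounded convex polytopes, which we call {\em cells}. Each cell is a $\Z^n$-translate of exactly one cell contained in $[0,1)^n$. We denote by $\cC$ the finite set of cells in $[0,1)^n$. For any cell $\sigma$, we put
\[
 d_v(\sigma):=\lfloor\la\theta,v\ra\rfloor\quad(\theta\in\sigma),\qquad
 \cO(\sigma):=\cO_{X'}\Big(\sum_{v\in\cR}d_v(\sigma)D_v\Big).
\]
Sheaves of rank one are regarded as subsheaves of the function field, so that a morphism between them is a rational function.

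The space $\Hom(\cO(\tau),\cO(\sigma))$ is spanned by the Fourier modes $w^I$, $I\in\Z^n$, which it contains. It contains $w^I$ if and only if all the orders of vanishing
\[
 a_v:=\la I,v\ra+d_v(\sigma)-d_v(\tau)=d_v(\sigma+I)-d_v(\tau)
\]
are non-negative.

\begin{rem}
Let $P=\{\ell_v\ge0\}$ be a moment polytope of $X'$. The function $\prod_v\ell_v^{a_v/2}$ is the analogue of $|{\bf e}_{ab;I}|$ in \cite[subsection 5.2]{FK}, whose maximum locus is the intersection with label $I$ of two Lagrangian sections. The condition above says that this function attains a maximum on $P$. We have chosen $X'$ so that the facets of $P$ come in parallel pairs, which leaves very few such labels.
\end{rem}

We fix an integer $0\le r<n$ and define the {\em type} of a cell by
\[
 \tp(\sigma):=\{i\in\{1,\dots,r\}\ |\ \theta_i\notin\Z\}\qquad(\theta\in\sigma).
\]

\begin{lem}\label{lem:label}
Let $\sigma,\tau\in\cC$. Then $w^I$ is a morphism $\cO(\tau)\to\cO(\sigma)$ if and only if $\sigma+I\subset\bar\tau$. In this case the following hold.
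\begin{itemize}
\item[(a)] If $\dim\sigma\ge\dim\tau$, then $\sigma=\tau$ and $I=0$.
\item[(b)] $\tp(\sigma)\subset\tp(\tau)$.
\item[(c)] If $\tp(\sigma)=\tp(\tau)$, then $I_1=\cdots=I_r=0$.
\end{itemize}
\end{lem}
\begin{proof}
Since $\cR=-\cR$, we have
\[
 \bar\tau=\{\theta\ |\ \la\theta,v\ra\ge d_v(\tau)\text{ for all }v\in\cR\}.
\]
This gives the first statement, and (a) and (b) follow at once. For (c), let $i\le r$ and $\theta\in\sigma$. If $i\notin\tp(\tau)$, then $\theta_i=0$ and $\theta_i+I_i=0$. If $i\in\tp(\tau)$, then $0<\theta_i<1$ and $0\le\theta_i+I_i\le1$. In both cases $I_i=0$.
\end{proof}

\subsection{The resolution of the diagonal}
\label{ssec:diag}

We orient the cells in a $\Z^n$-invariant way and consider the complex on $X'\times X'$ given by
\[
 R'_p:=\bigoplus_{\sigma\in\cC,\ \dim\sigma=p}\cO(\sigma)\boxtimes\cO(-\sigma).
\]
Each facet $\sigma+I$ of $\tau$ contributes $\pm w^I\boxtimes w^{-I}$ to the differential $\partial$, where the sign is the incidence number. Multiplication of functions defines $R'_0\to\cO_\Delta$. The following is the resolution of \cite{HHL}. We include a proof by Fourier modes.

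\begin{prop}
The complex $R'$ is a resolution of $\cO_\Delta$.
\end{prop}
\begin{proof}
Let $U_\alpha,U_\beta$ be the affine charts of two cones $\alpha,\beta$. The monomial $w^a\boxtimes w^b$ is a section of $\cO(\sigma)\boxtimes\cO(-\sigma)$ on $U_\alpha\times U_\beta$ if and only if $a+\sigma\subset\alpha^\vee$ and $b-\sigma\subset\beta^\vee$. The differential preserves $I:=a+b$. Sending this section to the cell $a+\sigma$, we identify the part with label $I$ with the cellular chain complex of the convex polyhedron $\alpha^\vee\cap(I-\beta^\vee)$. Its homology is $\C$ in degree zero if the polyhedron is nonempty, and vanishes otherwise. It is nonempty if and only if $I\in\alpha^\vee+\beta^\vee=(\alpha\cap\beta)^\vee$, that is, if and only if $w^I$ is regular on $U_\alpha\cap U_\beta$. Every vertex is sent to $w^I$ by $R'_0\to\cO_\Delta$.
\end{proof}

We now return to $X$. Take a torus invariant divisor $D$ on $X'$ so ample that, for each $\sigma\in\cC$, the sheaf $\cO(\sigma)(D)$ is $\pi$-globally generated and has no higher direct images. We put
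\[
 \cL_\sigma:=\pi_*(\cO(\sigma)(D)),\qquad \cK_\sigma:=\cO(-\sigma)(-D).
\]
Each $\cL_\sigma$ is torsion free of rank one and equals $\cO$ on $\check M$. Since its local sections generate $\cO(\sigma)(D)$, we have
\[
 \Hom(\cL_\tau,\cL_\sigma)=\Hom(\cO(\tau),\cO(\sigma)).
\]
Hence Lemma \ref{lem:label} also describes the morphisms between the $\cL_\sigma$. Twisting $R'$ by $\cO(D)\boxtimes\cO(-D)$ and pushing it forward, we obtain a complex $R$ on $X\times X'$ with
\[
 R_p=\bigoplus_{\sigma\in\cC,\ \dim\sigma=p}\cL_\sigma\boxtimes\cK_\sigma ,
\]
which resolves the structure sheaf of the graph of $\pi$. Since ${\bf R}\pi_*\cO_{X'}=\cO_X$, we get
\begin{equation}\label{push}
 {\bf R}(1\times\pi)_*R\simeq\cO_\Delta\quad\text{on }X\times X.
\end{equation}

\section{Generation time set-up}
\label{sec:setup}

In this section, $V$ and $V'$ are smooth complete varieties. We write $D(V):=D^b(coh(V))$.

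\subsection{Generation time and ghosts}

For $G\in D(V)$, let $\la G\ra_1$ consist of the direct summands of finite sums of shifts of $G$. Let $\la G\ra_{s+1}$ consist of the direct summands of extensions of an object of $\la G\ra_1$ by an object of $\la G\ra_s$. The {\em generation time} $\gt(G)$ is the least $t$ with $\la G\ra_{t+1}=D(V)$, or $\infty$ if there is none. We call $G$ a {\em generator} if $\gt(G)<\infty$. The set of finite generation times is $\OSpec(V)$. A {\em gap} is a maximal run of integers which are not in this set but lie between two of its elements. By Rouquier \cite[section 7]{Ro}, generators exist, and
\begin{equation}\label{rouquier}
 \gt(G)\ge\dim V\quad\text{for every }G.
\end{equation}

The formation of extensions is associative, and it is enough to take direct summands once at the end \cite[section 2.2]{BV}. Representing the extensions by mapping cones, we see that $E\in\la G\ra_s$ if and only if $E$ is a direct summand in $D(V)$ of a bounded complex $\cM$ with a filtration
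\[
 0=F_{-1}\cM\subset F_0\cM\subset\cdots\subset F_{s-1}\cM=\cM
\]
whose graded pieces are quasi-isomorphic to finite sums of shifts of $G$. We call such an $\cM$ a {\em complex with $s$ layers}.

A morphism $f:E\to E'$ is a {\em ghost of order $s$} for $G$ if $f\circ u=0$ for every morphism $u$ from an object of $\la G\ra_s$ to $E$. A {\em ghost} is a ghost of order one. The following lemma is well known. See \cite[section 2]{BFK}.

\begin{lem}\label{lem:ghost}
{\rm (1)} The composition of ghosts of orders $a$ and $b$ is a ghost of order $a+b$.

{\rm (2)} An object $E$ belongs to $\la G\ra_s$ if and only if every composition of $s$ ghosts starting at $E$ is zero.
\end{lem}
\begin{proof}
Let $\cM'\to\cM\to\cM''$ be a triangle with $\cM'\in\la G\ra_a$ and $\cM''\in\la G\ra_b$. A morphism from $\cM$ followed by the first ghost factors through $\cM''$, so it is killed by the second ghost. This proves (1) and one direction of (2). Conversely, the morphism from $E$ to the cone of the evaluation $\Hom^*(G,E)\otimes G\to E$ is a ghost. Repeating this $s$ times, we obtain a composition of $s$ ghosts whose fiber belongs to $\la G\ra_s$. If it is zero, then $E$ is a direct summand of the fiber.
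\end{proof}

\subsection{Products and kernels}

For $K\in D(V\times V)$, we put $\Phi_K(E):={\bf R}p_{1*}(K\otimes^{\bf L}p_2^*E)$. The first three statements below are standard; compare \cite{Ro,EL}. The last one allows us to change a generator without skipping a value. Sequences of generators with controlled jumps are obtained in \cite{BFK} by mutations.

\begin{lem}\label{lem:prod}
Let $G\in D(V)$ and $G'\in D(V')$.
\begin{itemize}
\item[(1)] If $E\in\la G\ra_{a+1}$ and $E'\in\la G'\ra_{b+1}$, then $E\boxtimes E'\in\la G\boxtimes G'\ra_{a+b+1}$.
\item[(2)] $\gt(G\boxtimes G')\ge\gt(G)+\gt(G')$.
\item[(3)] If $\cO_\Delta\in\la G\boxtimes H\ra_{s+1}$ for some $H\in D(V)$, then $\gt(G)\le s$.
\item[(4)] If $\cO_\Delta\in\la K\ra_2$, then $\gt(\Phi_K(G))\le\gt(G)+1$.
\end{itemize}
\end{lem}
\begin{proof}
(1) The external product of complexes with $a+1$ and $b+1$ layers has $a+b+1$ layers for the product filtration.

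(2) Let $a\le\gt(G)$ and $b\le\gt(G')$ be non-negative integers. By Lemma \ref{lem:ghost}, there are nonzero compositions $f_a\cdots f_1$ and $f'_b\cdots f'_1$ of ghosts for $G$ and $G'$. By the K\"unneth formula, the $a+b$ morphisms $f_i\boxtimes1$ and $1\boxtimes f'_j$ are ghosts for $G\boxtimes G'$ and their composition is nonzero.

(3) The functor $K\mapsto\Phi_K(E)$ is exact. It sends $\cO_\Delta$ to $E$, and $G\boxtimes H$ into $\la G\ra_1$.

(4) Let $t=\gt(G)<\infty$ and $E\in D(V)$. By (1), $\cO_\Delta\boxtimes E\in\la K\boxtimes G\ra_{t+2}$ on $V\times V\times V$. We restrict to the diagonal of the last two factors and push forward to the first. This exact functor sends $\cO_\Delta\boxtimes E$ to $E$ and $K\boxtimes G$ to $\Phi_K(G)$.
\end{proof}

\section{Orlov spectra of toric manifolds}
\label{sec:main}

In subsection \ref{ssec:gen}, we define a sheaf $G_t$ on $X$ for each $t\ge n$. Its generation time is computed in subsection \ref{ssec:toric}, and the result is applied to products in subsection \ref{ssec:product}.

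\subsection{The generator $G_t$}
\label{ssec:gen}

We write
\[
 t=kn+r,\qquad k\ge1,\quad 0\le r<n,
\]
and use this $r$ to define the types of cells. We fix the point $x:=(1,\dots,1)\in\check M$.

\vspace*{0.3cm}
\noindent
{\bf Finite sets}\quad
Let $\partial X$ be the sum of the toric divisors. Take $c$ such that $\cL_\sigma\subset\cO_X((c-1)\partial X)$ for all $\sigma\in\cC$, and put $\cH:=\cO_X(c\,\partial X)$. Then
\begin{equation}\label{H}
 \Hom(\cH,\cL_\sigma)=0.
\end{equation}
The spaces $\Hom(\cL_\tau,\cL_\sigma)$ and $\Hom(\cL_\tau,\cH)$ span a finite dimensional space of Laurent polynomials which contains $1$. We call a finite subset of $\check M$ {\em separating} if no nonzero element of this space vanishes on the whole subset. Separating sets exist in the complement of any finite set. We can therefore choose the following data.
\begin{itemize}
\item Pairwise disjoint nonempty finite subsets $Z_1,\dots,Z_k$ and $C_2,\dots,C_k$ of $\check M\setminus\{x\}$, where each $C_j$ is separating. We put $Z_0:=\emptyset$.
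\item Pairwise disjoint subsets $A_\sigma\subset Z_{k-1}$, $\sigma\in\cC$, such that $A_\sigma$ is separating if $k\ge2$ and $\dim\sigma<n$, and is empty otherwise.
\item Pairwise disjoint subsets $B_\lambda\subset Z_k$, $\lambda\subset\{1,\dots,r\}$, such that $B_\lambda$ is separating if $\lambda\ne\{1,\dots,r\}$, and is empty otherwise.
\end{itemize}
We write $B_\sigma:=B_{\tp(\sigma)}$, and denote by $\cI_S$ the ideal sheaf of a finite set $S$.

\vspace*{0.3cm}
\noindent
{\bf Definition of $G_t$}\quad
For $\sigma\in\cC$ and $2\le j\le k$, we put
\[
 \cN_\sigma:=\cI_{A_\sigma\cup B_\sigma}\cL_\sigma,\qquad
 \cJ_j:=\cI_{C_j}\cH,\qquad
 \cJ_j^+:=\cI_{Z_j}\cJ_j,\qquad
 \cJ_j^-:=\cI_{Z_{j-2}}\cJ_j,
\]
and define
\[
 G_t:=\cO_{Z_1}\oplus\bigoplus_{j=2}^k(\cJ_j^+\oplus\cJ_j^-)\oplus\bigoplus_{\sigma\in\cC}\cN_\sigma .
\]
We call $\cJ_j^\pm$ and $\cN_\sigma$ the {\em basic sheaves}. The sheaves $\cJ^\pm_j$ make the sets $Z_j$ available one after another:
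\begin{equation}\label{level}
 \cO_{Z_j}\in\la G_t\ra_j\qquad(1\le j\le k).
\end{equation}
This is clear for $j=1$. For $j\ge2$, we have $\cJ_j/\cJ_j^-\simeq\cO_{Z_{j-2}}$, so $\cJ_j\in\la G_t\ra_{j-1}$ by induction. Then (\ref{level}) follows from $\cJ_j/\cJ_j^+\simeq\cO_{Z_j}$.

\vspace*{0.3cm}
\noindent
{\bf Morphisms of basic sheaves}\quad
We put $U_s:=X\setminus(Z_1\cup\cdots\cup Z_s)$, so that $U_0=X$.

\begin{lem}\label{lem:hom}
Let $0\le s\le k-1$, and let $\phi:\cN|_{U_s}\to\cN'|_{U_s}$ be a nonzero morphism, where $\cN$ and $\cN'$ are basic sheaves. Then one of the following holds.
\begin{itemize}
\item[(1)] $\cN=\cN'$ and $\phi$ is a constant.
\item[(2)] $(\cN,\cN')=(\cJ_j^+,\cJ_j^-)$ with $j\le s+2$, and $\phi$ is a constant.
\item[(3)] $(\cN,\cN')=(\cJ_j^-,\cJ_j^+)$ with $j\le s$, and $\phi$ is a constant.
\item[(4)] $s=k-1$, $(\cN,\cN')=(\cN_\tau,\cN_\sigma)$, and $\phi$ is a Laurent polynomial in $w_{r+1},\dots,w_n$.
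\end{itemize}
\end{lem}
\begin{proof}
Write $\cN=\cI_S\cL$ and $\cN'=\cI_{S'}\cL'$, where each of $\cL,\cL'$ is $\cH$ or one of the $\cL_\sigma$. The function $\phi$ is regular on $\check M$ outside a finite set, and hence on $\check M$ because $n\ge2$. Thus $\phi\in\Hom(\cL,\cL')$, and $\phi$ vanishes on $(S'\setminus S)\cap U_s$.

Suppose $\cN'=\cJ_j^\pm$. Since $C_j$ is separating, $\cN$ is $\cJ_j^+$ or $\cJ_j^-$. Then $\phi\in\Hom(\cH,\cH)$ is a constant, so $(S'\setminus S)\cap U_s$ is empty. This gives (1), (2) or (3).

Suppose $\cN'=\cN_\sigma$. Then $\cN=\cN_\tau$ for some $\tau$ by (\ref{H}). If $\tau=\sigma$, we are in case (1) by Lemma \ref{lem:label} (a). Let $\tau\ne\sigma$. Again by (a), we have $\dim\sigma<n$. If $s\le k-2$, then $\phi$ would vanish on the separating set $A_\sigma$, so $s=k-1$. If $\tp(\sigma)\ne\tp(\tau)$, then $\tp(\sigma)\ne\{1,\dots,r\}$ by (b), and $\phi$ would vanish on the separating set $B_\sigma\subset U_{k-1}$. Hence the types are equal, and (c) gives (4).
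\end{proof}

\subsection{Orlov spectrum of $X$}
\label{ssec:toric}

\begin{thm}\label{thm:toric}
Let $X$ be a smooth compact toric manifold of dimension $n\ge2$, and let $t\ge n$. Then $\gt(G_t)=t$. Moreover, $\cO_\Delta\in\la G_t\boxtimes H\ra_{t+1}$ for some $H\in D(X)$.
\end{thm}

Together with (\ref{rouquier}), this determines the spectrum.

\begin{cor}\label{cor:spec}
For such an $X$, we have $\OSpec(X)=\{n,n+1,n+2,\dots\}$.\qed
\end{cor}

Since $\OSpec(\C P^1)=\{1,2\}$ by \cite[Proposition 15]{Or}, we also obtain the following.

\begin{cor}
The Orlov spectrum of every smooth compact toric manifold is an interval.\qed
\end{cor}

We prove Theorem \ref{thm:toric} by means of three lemmas. The first one gives the upper bound, using a height function on the cells.

\begin{lem}\label{lem:upper}
Put $\cK:=\bigoplus_{\sigma\in\cC}\cK_\sigma$. Then $R\in\la G_t\boxtimes\cK\ra_{t+1}$.
\end{lem}
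\begin{proof}
Let
\[
 h(\sigma):=k\dim\sigma+\#\tp(\sigma)\ \in\{0,\dots,t\}.
\]
We filter $\cL_\sigma$ by
\[
 F_s\cL_\sigma:=
 \begin{cases}
 0 & s<h(\sigma),\\
 \cN_\sigma & h(\sigma)\le s<h(\sigma)+k-1,\\
 \cI_{B_\sigma}\cL_\sigma & s=h(\sigma)+k-1,\\
 \cL_\sigma & s\ge h(\sigma)+k,
 \end{cases}
\]
and put $F_s:=\bigoplus_\sigma F_s\cL_\sigma\boxtimes\cK_\sigma\subset R$. Note that $F_{h(\sigma)}\cL_\sigma=\cN_\sigma$ also for $k=1$, where $A_\sigma=\emptyset$. We have $F_{-1}=0$ and $F_t=R$. Indeed, $h(\sigma)+k\le t$ if $\dim\sigma<n$, while $h(\sigma)=t$ and $\cN_\sigma=\cL_\sigma$ if $\dim\sigma=n$.

Let $\sigma+I$ be a facet of $\tau$. If the two types are equal, then $h(\tau)=h(\sigma)+k$ and $B_\tau=B_\sigma$, so that $w^I\cN_\tau\subset\cI_{B_\sigma}\cL_\sigma$. Otherwise $h(\tau)\ge h(\sigma)+k+1$ by Lemma \ref{lem:label} (b). Therefore
\begin{equation}\label{filt}
 \partial(\cN_\tau\boxtimes\cK_\tau)\subset F_{h(\tau)-1},\qquad
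 \partial(\cL_\tau\boxtimes\cK_\tau)\subset F_{h(\tau)} .
\end{equation}
In particular, $\partial F_s\subset F_{s-1}$.

Let $g_s:M_s\to M_{s+1}$, $0\le s\le t$, be ghosts for $G_t\boxtimes\cK$ with $M_0=R$. Starting from $u_{-1}=\mathrm{id}$, we construct morphisms $u_s:R/F_s\to M_{s+1}$ such that the composition of $u_s$ with the projection $R/F_{s-1}\to R/F_s$ equals $g_su_{s-1}$. For this, it is enough to show that $g_su_{s-1}$ vanishes on $F_s/F_{s-1}$. This complex has zero differential, so it is a direct sum of objects $\cQ\boxtimes\cK_\sigma[\dim\sigma]$, where $(\cQ,\,s-h(\sigma))$ is one of
\[
 (\cN_\sigma,\,0),\qquad(\cO_{A_\sigma},\,k-1),\qquad(\cO_{B_\sigma},\,k).
\]
The second kind occurs only for $k\ge2$. On a summand of the first kind, $g_su_{s-1}$ vanishes because $g_s$ is a ghost.

For the other two kinds, write $h:=h(\sigma)<s$. Then $\cQ\in\la G_t\ra_{s-h}$ by (\ref{level}). The sheaf $\cQ$ is a direct summand of $\cL_\sigma/\cN_\sigma\simeq\cO_{A_\sigma}\oplus\cO_{B_\sigma}$. By the second inclusion in (\ref{filt}), it follows that the inclusion of $\cQ\boxtimes\cK_\sigma[\dim\sigma]$ into $R/F_{s-1}$ lifts to a chain map $\iota$ into $R/F_h$. The restriction of $g_su_{s-1}$ to this summand is thus $g_s\cdots g_{h+1}u_h\iota$. It contains $s-h$ ghosts, so it vanishes by Lemma \ref{lem:ghost} (1).

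Hence $g_t\cdots g_0$ factors through $R/F_t=0$, and Lemma \ref{lem:ghost} (2) applies.
\end{proof}

For the lower bound, we follow the spectral sequence of a complex with few layers page by page. For $1\le s\le k$, let $\cA_s$ be the class of coherent sheaves $\cF$ on $X$ with the following two properties.
\begin{itemize}
\item The torsion subsheaf of $\cF|_{U_{s-1}}$ is supported in $Z_s$.
\item The quotient $\bar\cF$ of $\cF|_{U_{s-1}}$ by its torsion is isomorphic to a finite direct sum of basic sheaves restricted to $U_{s-1}$.
\end{itemize}
Finite direct sums of copies of $G_t$ belong to $\cA_1$.

\begin{lem}\label{lem:page}
Let $1\le s\le k-1$. The cohomology sheaves of a bounded complex with terms in $\cA_s$ belong to $\cA_{s+1}$.
\end{lem}
\begin{proof}
Let $\cF^\bullet$ be the complex. It agrees with $\bar\cF^\bullet$ on $U_s$, and membership in $\cA_{s+1}$ depends only on the restriction to $U_s$. We apply Lemma \ref{lem:hom} on $U_{s-1}$. Since $s-1\le k-2$, case (4) does not occur. So the differentials of $\bar\cF^\bullet$ are constant matrices, and $\bar\cF^\bullet$ is a direct sum of blocks. There is one block formed by the copies of each $\cN_\sigma$, and one formed by the copies of $\cJ_j^+$ and $\cJ_j^-$ for each $j$.

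The block of $\cN_\sigma$ is the tensor product of $\cN_\sigma$ with a complex of vector spaces. If $j\ge s+2$, the block of $j$ is the sum of two complexes of this form, since there is no morphism between $\cJ_j^+$ and $\cJ_j^-$. If $j\le s$, it is of this form on $U_s$, where $\cJ_j^+=\cJ_j^-$. In all these cases, the cohomology on $U_s$ is a sum of basic sheaves.

There remains $j=s+1$. On $U_{s-1}$, we have $\cJ_j^-=\cJ_j$, and there is no nonzero morphism $\cJ_j^-\to\cJ_j^+$. Hence the block has the form
\[
 \Gamma^\bullet\otimes\cJ_j^++\Gamma_-^\bullet\otimes\cJ_j^-\ \subset\ \Gamma^\bullet\otimes\cJ_j
\]
for a complex of vector spaces $\Gamma^\bullet$ and a subcomplex $\Gamma_-^\bullet$. A filtered complex of vector spaces is a filtered direct sum of complexes $\C$ and $\C\overset{1}{\to}\C$. The block is therefore a sum of shifts of the sheaves $\cJ_j^\pm$, of the cones of their identities, and of the cone of $\cJ_j^+\hookrightarrow\cJ_j^-$. Its cohomology is a sum of copies of $\cJ_j^\pm$ and $\cO_{Z_{s+1}}$.
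\end{proof}

For $1\le i\le n$, let $\Lambda_i$ be the quotient of $\cO_{X,x}$ by $(w_i-1)^2$ and all $w_j-1$ with $j\ne i$. We denote by $\xi_i:\cO_x\to\cO_x[1]$ the class of the extension
\begin{equation}\label{dual-number}
 0\to\cO_x\to\Lambda_i\to\cO_x\to0
\end{equation}
of skyscraper sheaves. Classes of this kind underlie the bound (\ref{rouquier}). We show that for $G_t$ they are ghosts of high order.

\begin{lem}\label{lem:lower}
For the sheaf $G_t$, every $\xi_i$ is a ghost of order $k$. If $i\le r$, it is a ghost of order $k+1$.
\end{lem}
\begin{proof}
Let $\cM$ be a complex with $k+1$ layers if $i\le r$, and with $k$ layers if $i>r$. We have to show that $\xi_i$ acts by zero on $\Hom^*(\cM,\cO_x)$.

Consider the spectral sequence of sheaves $(E_s,d_s)$ of the filtered complex $\cM$. The terms of $E_1$ are finite sums of copies of $G_t$. By Lemma \ref{lem:page}, the terms of $E_s$ belong to $\cA_s$ for $s\le k$. In particular, they are free at $x$. The decompositions of the terms of $E_k$ into basic sheaves give frames near $x$. By Lemma \ref{lem:hom} with $s=k-1$, the matrix entries of $d_k$ in these frames are Laurent polynomials in $w_{r+1},\dots,w_n$. If $i>r$, there are only $k$ layers, so $d_k=0$. In both cases, $d_k$ does not depend on $w_i$.

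Let $\Lambda$ be $\cO_x$ or $\Lambda_i$. We compute $\cM\otimes^{\bf L}\Lambda$ with a finite free resolution of $\Lambda$ over $\cO_{X,x}$, and give it the filtration induced from $\cM$. There are natural maps
\[
 E_s\otimes\Lambda\longrightarrow E_s(\cM\otimes^{\bf L}\Lambda)
\]
which commute with $d_s$. For $s=1$, this is an isomorphism since $E_1$ is free at $x$. A bounded complex of free modules with free cohomology is split, so its cohomology commutes with tensor products. By induction, the map is an isomorphism for all $s\le k$. The differentials $d_s$ with $s>k$ vanish because of the length of the filtration. Therefore
\[
 \dim_\C H^*(\cM\otimes^{\bf L}\Lambda)=\dim_\C H^*(E_k\otimes\Lambda,d_k).
\]
The entries of $d_k$ become constants in $\Lambda_i$. Hence the right hand side for $\Lambda=\Lambda_i$ is twice that for $\Lambda=\cO_x$.

Both modules $\Lambda$ are isomorphic to their $\C$-linear duals, so $\Hom^*(\cM,\Lambda)$ is dual to $H^*(\cM\otimes^{\bf L}\Lambda)$. We obtain
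\[
 \dim\Hom^*(\cM,\Lambda_i)=2\dim\Hom^*(\cM,\cO_x).
\]
This means that all the connecting maps vanish in the long exact sequence obtained by applying $\Hom^*(\cM,-)$ to (\ref{dual-number}). These maps are the compositions with $\xi_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
By Lemma \ref{lem:upper} and (\ref{push}), we have
\[
 \cO_\Delta\in\la G_t\boxtimes{\bf R}\pi_*\cK\ra_{t+1}.
\]
Thus $\gt(G_t)\le t$ by Lemma \ref{lem:prod} (3).

On the other hand, $\Ext^*(\cO_x,\cO_x)$ is the exterior algebra on $\xi_1,\dots,\xi_n$, so their product $\cO_x\to\cO_x[n]$ is nonzero. By Lemma \ref{lem:lower} and Lemma \ref{lem:ghost} (1), it is a ghost of order
\[
 r(k+1)+(n-r)k=t.
\]
Hence $\cO_x\notin\la G_t\ra_t$, and $\gt(G_t)\ge t$.
\end{proof}

\begin{rem}
The assumption $n\ge2$ is used to extend $\phi$ across points in Lemma \ref{lem:hom}. The symmetry of $X'$ is what allows us to leave the sheaves of the $n$-dimensional cells unmodified. If we had to modify them too, the filtration in Lemma \ref{lem:upper} would become longer, and the two bounds would no longer meet.
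\end{rem}

\subsection{Orlov spectra of products}
\label{ssec:product}

We now allow an arbitrary smooth projective factor. In this case we do not compute the generation time of any particular object. Instead, we use some factors $\C P^1$ to pass from an upper bound to a lower bound in steps of size at most one.

\begin{thm}\label{thm:product}
Let $Y$ be a smooth projective variety of dimension $m$, let $X$ be a smooth compact toric manifold of dimension $n\ge2$, and let $l\ge m$. Then, for $V:=Y\times X\times(\C P^1)^l$, we have
\[
 \OSpec(V)=\{d,d+1,d+2,\dots\},
\]
where $d$ is the least generation time in $D(V)$.
\end{thm}

The pull-back $D(Y)\to D(V)$ is fully faithful and has both adjoints. Taking $X=\C P^2$, we obtain the following.

\begin{cor}\label{cor:stable}
Every smooth projective variety $Y$ is stably birational to a smooth projective variety $V$ such that $\OSpec(V)$ has no gaps and $D(Y)$ is an admissible subcategory of $D(V)$.\qed
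\end{cor}

Orlov spectra of admissible subcategories are defined in the same way as above. Since an admissible subcategory of $D(Y)$ is also admissible in $D(V)$, Corollary \ref{cor:stable} has the following consequence.

\begin{cor}\label{cor:bfk}
The following statements on smooth projective varieties are equivalent.
\begin{itemize}
\item[(1)] {\rm(The conjecture of \cite{BFK}.)} For every $Y$, if an admissible subcategory of $D(Y)$ has a gap of length at least $s$, then so does $D(Y)$.
\item[(2)] For every $Y$, no admissible subcategory of $D(Y)$ has a gap. In particular, $D(Y)$ has none.\qed
\end{itemize}
\end{cor}

For the proof of the theorem, we fix a point $p\in\C P^1$ and put
\[
 Q:=\cO\oplus\cO(-1),\qquad S:=\cO\oplus\cO_p .
\]
The sheaf $S$ is Orlov's example of a generator with $\gt(S)=2$ \cite{Or}. We need only $\gt(S)\ge2$. To see this, take $q\ne p$. The generator of $\Ext^1(\cO_q,\cO_q)$ factors as $\cO_q\to\cO(-1)[1]\to\cO_q[1]$. Both arrows are ghosts for $S$, since $\Hom^*(\cO,\cO(-1))$ and $\Hom^*(\cO_p,\cO_q)$ vanish.

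\begin{lem}\label{lem:path}
Let $W$ be a smooth complete variety, and let $G$ be a generator on $V=W\times(\C P^1)^l$. Then there exists $G'\in D(W)$ such that $\OSpec(V)$ contains every integer $s$ with
\[
 \gt(G)\le s\le\gt(G')+2l .
\]
If $G=G''\boxtimes Q^{\boxtimes l}$, we can take $G'=G''$.
\end{lem}
\begin{proof}
We use two kernels $K$ on $\C P^1\times\C P^1$ with $\cO_\Delta\in\la K\ra_2$. The first one is
\[
 K_1:=(\cO\boxtimes\cO)\oplus(\cO(-1)\boxtimes\cO(-1)).
\]
The second one is $K_2:=K'\oplus K''$, where $K':=(\cO\boxtimes\cO)\oplus(\cO_p\boxtimes\cO_p^\vee)$, the symbol $\vee$ denotes the derived dual, and $K''$ is the cone of the evaluation $K'\to\cO_\Delta$. On $\cO$ and $\cO(-1)$, the evaluation is
\[
 \cO\oplus\cO_p[-1]\to\cO,\qquad \cO_p[-1]\to\cO(-1).
\]
The first morphism is the identity on $\cO$, so its cone is $\cO_p$. The second is the nontrivial extension class, so its cone is $\cO$. Thus $\Phi_{K_2}(Q)\in\la S\ra_1$.

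Placing $K_1$ or $K_2$ on one factor $\C P^1$ and the diagonal on the other factors, we obtain kernels on $V\times V$ to which Lemma \ref{lem:prod} (4) applies. We first apply $K_1$ to $G$ once for each factor $\C P^1$. The result is a direct sum of external products of objects of $D(W)$ with summands of $Q^{\boxtimes l}$, so it lies in $\la G'\boxtimes Q^{\boxtimes l}\ra_1$ for some $G'$. If $G=G''\boxtimes Q^{\boxtimes l}$, we omit these steps and put $G':=G''$. We next apply $K_2$ once for each factor, and arrive at an object of $\la G'\boxtimes S^{\boxtimes l}\ra_1$. By Lemma \ref{lem:prod} (2), its generation time is at least $\gt(G')+2l$.

At each step the generation time increases by at most one. Hence it takes every value $s$ in the stated range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Put $W:=Y\times X$. First we apply Lemma \ref{lem:path} to a generator with generation time $d$. Since $\gt(G')\ge m+n$ by (\ref{rouquier}), the spectrum contains every $s$ with $d\le s\le m+n+2l$.

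It remains to realize $s=m+t+2l$ for each $t\ge n$. As in \cite[section 7]{Ro}, we take a left resolution of the diagonal of $Y$ by finite sums of external products of line bundles, and keep its first $2m+1$ terms. Since $\Ext^{2m+1}$ vanishes between coherent sheaves on $Y\times Y$, the diagonal is a direct summand of this complex. Hence it belongs to $\la G_Y\boxtimes H_Y\ra_{2m+1}$ for some $G_Y,H_Y\in D(Y)$. The diagonal of $X$ belongs to $\la G_t\boxtimes H\ra_{t+1}$ by Theorem \ref{thm:toric}, and that of $\C P^1$ belongs to $\la Q\boxtimes Q\ra_2$. By Lemma \ref{lem:prod} (1) and (3), the object $G:=G_Y\boxtimes G_t\boxtimes Q^{\boxtimes l}$ satisfies
\[
 \gt(G)\le 2m+t+l\le m+t+2l=s.
\]
On the other hand, Lemma \ref{lem:prod} (2), the bound (\ref{rouquier}) and Theorem \ref{thm:toric} give
\[
 \gt(G_Y\boxtimes G_t)+2l\ge m+t+2l=s.
\]
Thus $s\in\OSpec(V)$ by Lemma \ref{lem:path}.
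\end{proof}

\begin{thebibliography}{99}

\bibitem{BF}
M.~Ballard and D.~Favero,
Hochschild dimensions of tilting objects,
{\em Int. Math. Res. Not.} (2012), 2607--2645.

\bibitem{BFK}
M.~Ballard, D.~Favero and L.~Katzarkov,
Orlov spectra: bounds and gaps,
{\em Invent. Math.} {\bf 189} (2012), 359--430; arXiv:1012.0864.

\bibitem{Bo}
A.~Bondal,
Derived categories of toric varieties,
{\em Oberwolfach Rep.} {\bf 3} (2006), 284--286.

\bibitem{BV}
A.~Bondal and M.~Van den Bergh,
Generators and representability of functors in commutative and noncommutative geometry,
{\em Mosc. Math. J.} {\bf 3} (2003), 1--36.

\bibitem{CLS}
D.~Cox, J.~Little and H.~Schenck,
{\em Toric varieties},
Graduate Studies in Mathematics {\bf 124}, Amer. Math. Soc., 2011.

\bibitem{EL}
A.~Elagin and V.~Lunts,
Three notions of dimension for triangulated categories,
{\em J. Algebra} {\bf 569} (2021), 334--376.

\bibitem{FH}
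D.~Favero and J.~Huang,
Rouquier dimension is Krull dimension for normal toric varieties,
{\em Eur. J. Math.} {\bf 9} (2023).

\bibitem{FK}
M.~Futaki and H.~Kajiura,
Homological mirror symmetry of $\C P^n$ and their products via Morse homotopy,
{\em J. Math. Phys.} {\bf 62} (2021), 032307.

\bibitem{HHL}
A.~Hanlon, J.~Hicks and O.~Lazarev,
Resolutions of toric subvarieties by line bundles and applications,
{\em Forum Math. Pi} {\bf 12} (2024), e24.

\bibitem{IKP}
A.~Iliev, L.~Katzarkov and V.~Przyjalkowski,
Double solids, categories and non-rationality,
{\em Proc. Edinb. Math. Soc.} {\bf 57} (2014), 145--173; arXiv:1102.2130.

\bibitem{Or}
D.~Orlov,
Remarks on generators and dimensions of triangulated categories,
{\em Mosc. Math. J.} {\bf 9} (2009); arXiv:0804.1163.

\bibitem{Ro}
R.~Rouquier,
Dimensions of triangulated categories,
{\em J. K-Theory} {\bf 1} (2008), 193--256.

\end{thebibliography}

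\end{document}
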